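# Degeneracy and Inference for Growing Graphs: The Phases of the Latent Order Logistic (LOLOG) Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latent Order Logistic (LOLOG) models build a graph in one pass over its dyads, and are generally believed to escape the degeneracy of exponential-family models. We show that this belief is false for sparse graphs, and identify conditions under which it is true. With edge and triangle terms on $n$ vertices, there is a threshold at triangle coefficient $\log n-\log\log n+O(1)$. Below it the graph is within $o(n)$ edges of an Erdős–Rényi graph. Above it almost every pair already joined by a path becomes an edge, and the density has an explicit limit, positive whenever there is a giant component. Any negative two-star coefficient, in contrast, creates a sparse phase with non-vanishing triadic closure. Finally, when vertices enter one at a time and degrees are bounded, we prove concentration and a central limit theorem at every parameter value. Under the usual rank conditions, this justifies method of moments standard errors computed from a single network.

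## 1 Introduction

Social networks tend to be sparse, to have a giant component, and to be rich in triangles. A useful statistical model should produce all three features at once, and should support inference when only one graph is observed.

Exponential-family Random Graph Models (ERGMs) with the edge, two-star and triangle terms of Frank and Strauss (1986) are notoriously degenerate (Handcock, 2003; Schweinberger, 2011; Chatterjee and Diaconis, 2013). Fellows (2018) introduced the LOLOG model as an alternative, and reported that these same terms could be fitted without degeneracy. Clark and Handcock (2022) confirmed this on many datasets. They attributed it to the fact that each dyad is considered only once, which limits explosive edge formation (see also Stivala, 2023). The evidence for this explanation is empirical, and we know of no theorem on the degeneracy of a dyad dependent LOLOG. Fellows (2018) also left open whether his standard errors are valid for a single graph.

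Related closure processes have been studied in probability. Cirigliano et al. (2024) and Talukdar (2026) close the triads of a fixed backbone, so new edges have no further effect. Korándi et al. (2016) and Gravner and Kolesnik (2023) allow feedback, but a pair may wait indefinitely for a common neighbor. The latter paper is closest to ours, and finds a threshold $(\log n)^{-1/2+o(1)}$ for the closure probability on connected graphs of bounded degree. A LOLOG dyad has only one opportunity, which is exactly the feature credited with preventing explosion. On the inferential side, Leung and Moon (2019) prove single-network central limit theorems for strategic models under weak dependence conditions.

The contribution of this work is to show that the single pass does not prevent degeneracy, whereas control of the degrees does. Section 2 gives the model and summarizes its phases. Section 3 proves sparsity when closure is weak or is damped by degree. Section 4 proves that undamped closure makes the graph dense, and applies both results to the Frank–Strauss terms. Section 5 develops inference for degree bounded models, with no restriction on the strength of dependence.

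## 2 Motivation from Considering the Growth of a Sparse Network

Give each dyad $e$ on $\{1,\dots,n\}$ independent uniform variables $T_e,U_e\in[0,1]$. We consider both orders proposed by Fellows (2018).

- In the *shuffled order*, $e$ is visited at time $T_e$.
- In the *entry order*, $e=\{u,v\}$ with $u<v$ is visited at time $(v-1+T_e)/n$. The visits with larger endpoint $v$ form *round* $v$.

A random order of vertex entry is covered in Sections 3 and 4 by conditioning on it.

At its visit, $e=\{i,j\}$ becomes an edge if $U_e\le\pi_e$, where $\pi_e$ is determined by the history so far. We write $k_e$ for the number of common neighbors of $i$ and $j$ at that moment, and $d_i,d_j$ for their degrees. The graph at time $t$ is $Y(t)$, the final graph is $Y$, and $|Y|$ is its number of edges.

Fix constants $0<a\le A$ and numbers $b_e\in[a/n,A/n]$, which may depend on covariates. The *baseline graph* $B(t)$ consists of the dyads visited by time $t$ with $U_e\le b_e$. Put $B=B(1)$.

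Our main example has dyad independent, triangle and two-star terms:
$$\operatorname{logit}\pi_e=-\log n+\alpha_e+\theta k_e-\gamma(d_i+d_j).\tag{1}$$
Here the $\alpha_e$ are bounded, $\theta\ge0$, and $\operatorname{logit}b_e=-\log n+\alpha_e$. Up to the two-star factor, one shared neighbor gives odds of order $q=e^\theta/n$.

Triadic closure is therefore visible only if $\theta$ is close to $\log n$, and this is the regime met in practice. In the Add Health fit of Fellows (2018), one shared friend raises the probability of a within-grade tie from about $0.002$ to about $0.14$, before other terms are applied.

Table 1 summarizes our results when $\alpha_e=\log\lambda$. Throughout, $\rho$ is the largest root of $\rho=1-e^{-\lambda\rho}$.

**Table 1.** Phases of model (1) for $\lambda>1$.

| Two-star coefficient $-\gamma$ | Closure | Outcome |
|---|---|---|
| zero | $q\log n\to0$ | Erdős–Rényi up to $o(n)$ edges |
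| zero | $q\log n\to\infty$ | density tends to $\rho(2-\rho-2/\lambda)>0$ |
| positive | $q\log n\to\infty$ | density is asymptotically at least this large |
| negative | $q$ a small constant | $O(n)$ edges, with clustering and a giant component for small $\gamma$ |

We write whp for "with probability tending to one". Constants $c,C>0$ do not depend on $n$ and may change between lines. Notation introduced within a proof is local to its section.

## 3 Sparsity for Weak or Damped Closure via Cluster Counting

In model (1), a pair of low-degree vertices with two shared neighbors is tied almost surely once $\theta$ is near $\log n$. The following theorem accordingly assumes nothing about $\pi_e$ when $k_e\ge2$.

**Theorem 1.** *Let the dyads be visited in any order independent of the $U_e$. Let $\varphi:\{0,1,\dots\}\to[0,1]$ be non-increasing, and suppose that*
$$\pi_e\le b_e\ \text{ if }k_e=0,\qquad \pi_e\le q\,\varphi(d_i)\varphi(d_j)\ \text{ if }k_e=1.$$

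*(a) If $q\log n\to0$, then $E|Y\setminus B|=o(n)$.*

*(b) If $\Phi=\sum_d\varphi(d)<\infty$, there are $q_0,C>0$, depending only on $A$ and $\Phi$, such that $E|Y\setminus B|\le Cqn+o(1)$ for each fixed $q\le q_0$.*

*Proof:* We use a merging argument of the kind due to Aizenman and Lebowitz (1988) and Balogh et al. (2012). Partition the edges of the growing graph into *clusters* as follows.

- An accepted baseline edge starts a new cluster.
- A non-baseline edge $ij$ with a single common neighbor $u$ is added to the union of the clusters of $iu$ and $uj$. If those clusters were distinct, we call it a *junction at $u$*.
- For any other edge $ij$, choose two common neighbors $u,u'$. The edge is added to the union of the clusters of the four edges of the cycle $i\,u\,j\,u'$.

The baseline edges of a cluster form a connected graph spanning its vertices. Suppose that a cluster has $s$ vertices, $m$ baseline edges and $p$ junctions, and let $x=m-s+1$.

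We claim that $p+3x\ge m-1$. This holds for a new cluster. It is preserved by a junction, since $p$ gains one and $x$ is at least the sum of its previous values. Suppose that a four-cycle merges $l\in\{2,3,4\}$ clusters. Each of them contains more vertices of the cycle than edges of the cycle, so their vertex counts sum to at least $s+l$. Hence $x$ exceeds the sum of its previous values by at least one, and the claim is again preserved. We conclude that
$$p\ge s-2-2x.\tag{2}$$
A similar induction shows that the number of junctions at $u$ is less than the number of the cluster's baseline edges at $u$.

Let $W_s$ count the $s$-sets that are at some time the vertex set of a cluster. Put $\ell=\lceil\log n\rceil$, and consider $3\le s\le4\ell$.

For (a), we may assume $q\ge(\log n)^{-2}$. A set counted by $W_s$ contains a baseline spanning tree, $x$ further baseline dyads, and $p$ other dyads with $U_e\le q$. With $z=sq\le1$, the indicator of (2) is at most $z^{s-2-2x-p}$. Therefore
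$$EW_s\le\binom ns s^{s-2}\Big(\frac An\Big)^{s-1}\sum_{x,p}\frac{(s^2A/n)^x}{x!}\frac{(s^2q)^p}{p!}z^{s-2-2x-p}\le Cn(Csq)^{s-2}.\tag{3}$$

For (b), fix an $s$-set $V$, a spanning tree with degrees $\nu_u$, and $x$ further dyads in $V$. Condition on the order and on the $U_e$ of these $s-1+x$ dyads, assuming all to be baseline. Among the other dyads in $V$, let $N_u$ count those accepted with unique common neighbor $u$. Let $\hat N_u$ be the sum of $\pi_e$ over those visited with unique common neighbor $u$.

Suppose that the chosen dyads are the baseline edges of a cluster. Truncate its junction counts at $\nu_u-1$, which removes at most $2x$ junctions. By (2), there are integers $0\le j_u\le\nu_u-1$ with
$$N_u\ge j_u\ \text{ for all }u,\qquad\sum_u j_u\ge s-2-4x.$$

If $iu$ is an edge of $Y$ inside $V$, let $r(i,u)$ be its rank, in order of creation, among the edges at $i$ inside $V$. Define $F_u=\sum_i\varphi(r(i,u))$. Once $iu$ is present we have $d_i\ge r(i,u)$. Since each dyad is visited once,
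$$\hat N_u\le qF_u^2,\qquad\sum_{u\in V}F_u\le\Phi s.$$
There are thus at most $C^s$ possible values of the vector $f_u=\lceil F_u\rceil$.

For any $z_u\ge1$, the process $\prod_u z_u^{N_u}e^{-(z_u-1)\hat N_u}$ is a supermartingale. Fix $f$ and $j$. The event below is null if $f_u=0<j_u$ for some $u$. Otherwise take $z_u=\max(1,j_u/(qf_u^2))$, with $z_u=1$ if $j_u=0$, to obtain
$$P\big(N_u\ge j_u,\ \hat N_u\le qf_u^2\ \ \forall u\big)\le\prod_u\Big(\frac{eqf_u^2}{j_u}\Big)^{j_u}\le\prod_u(4eq)^{j_u}\,j_u!\,e^{f_u}.$$
The last step uses $f^{2j}\le(2j)!\,e^f\le4^j(j!)^2e^f$.

There are $(s-2)!/\prod_u(\nu_u-1)!$ trees with degrees $\nu$, and this denominator cancels $\prod_u j_u!$. There are at most $C^s$ choices of $(\nu,j,f)$. For fixed $q\le1/(4e)$ and large $n$, it follows that
$$EW_s\le\binom ns(s-2)!\Big(\frac An\Big)^{s-1}C^s\sum_x\frac{(s^2A/n)^x}{x!}(4eq)^{s-2-4x}\le Cn(Cq)^{s-2}.\tag{4}$$

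In both cases we may assume that the base of the power in (3) or (4) is at most $e^{-4}$. A merger at most quadruples the largest number of vertices in a cluster. So if some cluster exceeds $\ell$ vertices, then $W_s>0$ for some $\ell<s\le4\ell$, which has probability $O(n^{-3})$. Otherwise $|Y\setminus B|\le\sum_{s=3}^{\ell}s^2W_s$, and this sum has expectation at most $Cqn$. $\blacksquare$

## 4 Degeneracy for Undamped Closure via Nucleation

Let $\mathcal C$ be the set of dyads whose endpoints are joined by a path in the baseline graph just before their visit. The next theorem says that sharing neighbors is asymptotically no more restrictive than being connected.

**Theorem 2.** *Use either the shuffled or the entry order. Suppose that*
$$\pi_e\ge b_e\ \text{ always},\qquad\pi_e\ge q\ \text{ if }k_e\ge1,\qquad\pi_e\ge r\ \text{ if }k_e\ge2,$$
*where $r>0$ is fixed and $q\log n\to\infty$. Then all but $o_P(n^2)$ dyads in $\mathcal C$ have $k_e\ge2$. In particular, $|Y|\ge r|\mathcal C|-o_P(n^2)$.*

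Only lower bounds are assumed. The theorem therefore covers covariates, order dependent terms and bounded transitivity terms, provided that these bounds hold.

The proof finds a rare dense seed and shows that it invades the giant component almost instantly. The strategy is familiar from bootstrap percolation, and from jigsaw percolation (Bollobás et al., 2017). Here the whole invasion must be scheduled so that every dyad is needed only at its one visit.

### 4.1 Relationship to Expander Graphs

A graph is a *$\kappa$-expander* if every set $W$ of at most half its vertices has at least $\kappa|W|$ neighbors outside $W$. Such a graph has logarithmic diameter.

We use Theorem 1 of Krivelevich (2018). Suppose that a graph on $s$ vertices has maximum degree at most $M$ and at least $c_1s$ edges. Suppose also that every set of $j\le\alpha s$ vertices spans fewer than $c_2j$ edges, where $c_1>c_2>1$ and $0<\alpha<1$. Then the graph contains a $\kappa$-expander on at least $\alpha s$ vertices, with $\kappa>0$ depending only on $c_1,c_2,\alpha,M$.

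Fix $\delta,\epsilon\in(0,1)$ and $t\le1-\epsilon$, and put $t'=t+\epsilon/2$. Let $\Lambda(t)$ be the union of the components of $B(t)$ with at least $\delta n$ vertices. For $\eta<\epsilon/2$, let
$$H=\{v:t'n<v\le(t'+\eta)n\},$$
and let $B'$ be $B(t')$ with the vertices of $H$ deleted.

**Lemma 1.** *There are constants $\eta,\kappa,\zeta,L>0$ such that the following holds with probability at least $1-\delta$ for large $n$. If $\Lambda(t)\ne\emptyset$, then $B'$ contains a $\kappa$-expander $X$ with at least $\zeta n$ vertices, and all but $\delta n$ vertices of $\Lambda(t)$ are within distance $L$ of $X$ in $B'$. The choice of $X$ depends only on dyads not meeting $H$.*

*Proof:* Condition on $B(t)$, and let $Q$ be a component with at least $\delta n$ vertices. Consider the next $\epsilon/4$ units of time. In the shuffled order, each missing dyad in $Q$ becomes a baseline edge independently with probability at least $a\epsilon/(4n)$. In the entry order, each entrant has two baseline edges into $Q$ with probability bounded below. Either way, whp $B(t+\epsilon/4)$ has a subgraph with at least $3c_0n$ more edges than vertices, for some constant $c_0>0$.

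Since $B$ is dominated by $G(n,A/n)$, the following standard facts hold whp (see Propositions 1 and 2 of Krivelevich, 2018).

- For some constant $M$, at most $c_0n$ edges meet vertices of degree above $M$.
- At most $2A\eta n$ edges meet $H$. This is at most $c_0n$ for small $\eta$.
- For some constant $\alpha>0$, every set of $j\le\alpha n$ vertices spans fewer than $(1+c_0/2)j$ edges.

Delete $H$ and the vertices of degree above $M$ from the subgraph. What remains has $s\ge2c_0n/M$ vertices and at least $(1+c_0)s$ edges. Krivelevich's theorem supplies an expander in $B(t+\epsilon/4)-H$, with $\kappa$ and $\zeta$ independent of $\eta$. Let $X$ be the first such expander in a fixed enumeration.

For $w\in\Lambda(t)$, choose a connected set $P\ni w$ of $L-1$ vertices in $B(t)$. Condition on $B(t+\epsilon/4)$, and suppose that $P$ neither meets nor is adjacent to $X$. By time $t'$, it is joined to $X$ except with probability $e^{-c(L-1)}$, where $c$ does not depend on $L$ or $\eta$. The connection is a baseline edge in the shuffled order, and an entrant with baseline edges to both sets in the entry order. Choose $L$ so that this probability is at most $\delta^2/4$.

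The resulting path from $w$ to $X$ has length at most $L$. It avoids $H$ unless $w$ is within baseline distance $L$ of $H$. The expected number of such $w$ is at most $\eta n\sum_{j\le L}A^j$, which is at most $\delta^2n/4$ for small $\eta$. Markov's inequality completes the proof. $\blacksquare$

### 4.2 Growth from a Single Seed

**Lemma 2.** *Condition on the dyads not meeting $H$, and let $X\subseteq B'$ be a $\kappa$-expander with at least $\zeta n$ vertices. Under the hypotheses of Theorem 2, whp any two vertices within distance $L$ of $X$ in $B'$ have at least $cn$ common neighbors in $Y(t'+\eta)$.*

*Proof:* We may assume $\kappa\le1$ and, by decreasing $q$, that $q\to0$. Choose $K=2^J$ with
$$qK\to\infty,\qquad K=o(\log n).$$
Put $\eta'=\eta/7$. We divide $(t',t'+\eta]$ into consecutive *windows*, whose lengths are given below and sum to at most $7\eta'$.

The *helpers* of a window $I$ of length $\tau$ are the vertices $v$ with $[(v-1)/n,v/n]\subseteq I$. They belong to $H$, and there are at least $\tau n/2$ of them. Call the non-isolated vertices of $B'$ *old*.

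Build a graph $Y^-$ from $B'$, window by window. Each helper of $I$ goes through its dyads to old vertices and to helpers of earlier windows, keeping only those with $T_e\in I$, in order of $T_e$. It accepts a dyad if $U_e\le a/n$, if $U_e\le q$ and there is a common neighbor in $Y^-$, or if $U_e\le r$ and there are two.

Under either order, these dyads really are visited during $I$, and for each helper they are visited in order of $T_e$. Induction gives $Y^-\subseteq Y(t'+\eta)$. Given the earlier windows, the helpers of a window act independently in $Y^-$.

A *trial in phase $j$* asks that $T_e$ lie in the $j$th sixth of $I$ and that $U_e$ be below the applicable threshold $p\in\{a/n,q,r\}$. It succeeds with probability $p\tau/6$. A *link* is a successful phase 1 trial with threshold $a/n$. If a dyad was tried in an earlier phase, then either its edge is already present or its chance in a later phase has only increased. We may therefore multiply lower bounds over phases.

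*The seed.* Two helpers $h,h'$ will serve as *hubs*, and a *member* is a helper adjacent to both. Use four windows of length $\eta'/K$, followed by windows of length $\tau_j=\eta'2^{j-J}$ for $2\le j\le J$.

<p align="center"><u>One Attempt to Construct a Seed</u></p>

(a) Take an unused helper $h$ of the first window. Find unused helpers $h',z,z'$ of the next three windows linked to $h$. Require $zh'$, $z'h'$ and $z'z$ in phase 2. Set $Z_1=\{z,z'\}$.

(b) For $j=2,\dots,J$ and each $z\in Z_{j-1}$, find two unused helpers of the window of length $\tau_j$ linked to $z$. Require each to be tied to a member adjacent to $z$ in phase 2, and to both hubs in phase 3. By the end of phase 4, require it to be tied to at least $\lfloor2^{j-1}r\tau_j/6\rfloor$ vertices of $Z_{j-1}$. These $2^j$ helpers form $Z_j$.

(c) Require links from the vertices of $Z_J$ to $K$ distinct vertices of $X$.

In step (b), phase 2 has the common neighbor $z$. Phase 3 has two members as common neighbors, and phase 4 has the two hubs.

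Every vertex of $Z_j$ has at least one member neighbor. Combining this with the phase 4 requirement, it has at least $c\tau_j2^j\ge c\tau_j^2K$ of them. This also holds for $j=1$, with $\tau_1=\tau_2/2$.

For each helper sought in step (b), the link and the next three phases succeed with probabilities at least $c\tau_j^2$, $c\tau_j^3$, $c\tau_j^2$ and $1/2$. The second bound uses $qK\ge1$. The last uses the fact that a binomial median is at least the integer part of the mean. Step (a) has probability at least $(\log n)^{-C}$, and step (c) at least $c^K$. Since $\sum_{j\le J}2^j(J-j+1)\le4K$, an attempt succeeds with probability at least
$$(\log n)^{-C}c^K\prod_{j=2}^J(c\tau_j^7)^{2^j}\ge(\log n)^{-C}e^{-CK}=n^{-o(1)}.$$

Make $\lceil\sqrt n\rceil$ attempts. Each uses $O(K)$ helpers, and examines only dyads meeting a helper that it uses. Later attempts therefore have fresh dyads, and at least $\tau n/4$ unused helpers in each window. Whp some attempt succeeds. Fix its hubs and condition on the windows so far.

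*One window of growth.* Call a vertex *attached* if it has at least two member neighbors, and *strong* if it has at least $1/q$. The vertices of $Z_J$ are strong, because $qK\to\infty$.

Suppose that a window of length $\tau$ begins with $s$ strong vertices. Let $u,u'$ be attached vertices, possibly equal, and let $w$ be an old neighbor of $u$. Consider the following steps for a helper.

| Phase | Ties formed | Probability at least |
|---|---|---|
| 1 | a link to a strong vertex $x$ | $c\tau s/n$ |
| 2 | two member neighbors of $x$ | $c\tau^2$ |
| 3 | both hubs | $c\tau^2$ |
| 4 | two member neighbors of each of $u,u'$ | $c\tau^4$ |
| 5 | $u$ and $u'$ | $c\tau^2$ |
| 6 | $w$ | $cq\tau$ |

Phases 2 and 6 use threshold $q$, with common neighbors $x$ and $u$ respectively. In phase 2 there are at least $1/q$ trials. In phases 3–5, the preceding phase supplies two common neighbors, so the threshold is $r$.

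The number of new members adjacent to both $u$ and $u'$ thus dominates a binomial variable of mean $c\tau^{13}s$. The number adjacent to $w$ dominates one of mean $cq\tau^{13}s$. When $q\tau^{13}s$ is large, Chernoff's inequality gives
$$P(u\text{ is not strong afterwards}),\ \ P(w\text{ is not attached afterwards})\le e^{-cq\tau^{13}s}.\tag{5}$$

*Invasion of the expander.* Use windows of length $\eta'/(k+1)^2$ for $k=0,1,\dots$, and put $s_k=(1+\kappa/2)^kK/4$. We show that before window $k\ge1$, at least $s_k$ vertices of $X$ are attached and at least $s_k/4$ vertices are strong. We stop at the first $k$ with $s_k>|X|/3$.

For $k=1$, apply (5) and Markov's inequality to the $K$ vertices found in step (c). Whp at least half become attached, while $Z_J$ remains strong.

For the inductive step, take $\lceil s_k\rceil$ attached vertices of $X$. They have at least $\kappa s_k$ outside neighbors in $X$. By (5) and Markov's inequality, at least half of the former become strong and at least half of the latter are attached, except with probability
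$$4\exp\{-cqK(1+\kappa/2)^k(k+1)^{-26}\}.$$
This gives the statement for $k+1$. The failure probabilities sum to $o(1)$, because $qK\to\infty$. After $O(\log n)$ windows there are at least $\zeta n/12$ strong vertices.

Now use $\lceil\log^2n\rceil$ equal windows of total length $\eta'$. In each, $q\tau^{13}s\ge n/(\log n)^C$. By (5) and a union bound, whp in every such window all old neighbors of attached vertices become attached. Since $X$ has diameter $O(\log n)$, all vertices within distance $L$ of $X$ become attached.

In one last window of length $\eta'$, each pair of them acquires a number of common neighbors dominating a binomial variable of mean $cn$. A further union bound proves the lemma. $\blacksquare$

*Proof of Theorem 2:* Take $1/\epsilon$ to be an integer, $\delta=\epsilon^2$ and $t_i=i\epsilon$. We ignore the rounding of $t_in$.

By the two lemmas, with probability at least $1-2\epsilon$ there are sets $G_i\subseteq\Lambda(t_i)$, for all $i<1/\epsilon$, with the following properties. First, $|\Lambda(t_i)\setminus G_i|\le\delta n$. Second, any two vertices of $G_i$ have at least $cn$ common neighbors in $Y(t_{i+1})$. Choose $G_i$ from the history at time $t_{i+1}$, taking it to be empty if no such set exists.

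Put $R_i=\Lambda(t_{i+2})\setminus G_i$. The sets $\Lambda(t)$ increase with $t$, so on the above event $\sum_i|R_i|\le3n$.

Whp at most $\epsilon n^2$ dyads are visited before $t_1$. Consider the dyads of $\mathcal C$ visited in $(t_{i+1},t_{i+2}]$. Those with endpoints outside $\Lambda(t_{i+2})$ lie within small components. They number at most $\delta n^2$ for each $i$, and at most $\epsilon n^2$ in total.

In the shuffled order, whp each vertex has at most $2\epsilon n$ dyads visited in each interval. The dyads meeting $R_i$ therefore total at most $6\epsilon n^2$. All remaining dyads lie within $G_i$, and have $k_e\ge cn$.

In the entry order, write the dyad as $\{w,v\}$ with $w<v$. Those with $w\in R_i$ total at most $3\epsilon n^2$, so suppose that $w\in G_i$. Membership in $\mathcal C$ requires an earlier baseline edge from $v$ to $\Lambda((v-1)/n)$.

Call round $v$ bad if $v$ has a baseline edge to $\Lambda((v-1)/n)\setminus G_i$. This has conditional probability at most $A|R_i|/n$. By the martingale law of large numbers, there are at most $3A\epsilon n+o_P(n)$ bad rounds. Each contains at most $n$ dyads.

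For the other rounds, let $vu$ be the first baseline edge from $v$ to $G_i$, and put $T=T_{vu}$. If $T\le1-\epsilon$, each of the $cn$ common neighbors of $u$ and $w$ independently has conditional probability at least $\epsilon q$ of having $T_e\in(T,T+\epsilon]$ and $U_e\le q$ on its dyad $e$ to $v$. Any such dyad is accepted. Whp at least two succeed, simultaneously for all $v$ and $w$. Thus only dyads with $T_e\in(T,T+\epsilon]$ can still have $k_e\le1$, and whp there are at most $2\epsilon n$ of these per round.

Under either order, the exceptional dyads number at most $C\epsilon n^2$ with probability at least $1-2\epsilon-o(1)$. Here $C$ depends only on $A$, so the first assertion follows on letting $\epsilon\to0$. The second follows because a dyad with $k_e\ge2$ is accepted with conditional probability at least $r$. $\blacksquare$

### 4.3 Example: Edges and Triangles

**Corollary 1.** *Consider model (1) with $\gamma=0$, under either order. Put $\omega=\theta-\log n+\log\log n$.*

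*(a) If $\omega\to-\infty$, then $B\subseteq Y$, $E|Y\setminus B|=o(n)$, and only $o_P(n)$ vertices lie in triangles.*

*(b) If $\omega\to\infty$, then $|Y\triangle\mathcal C|=o_P(n^2)$. If also $\alpha_e=\log\lambda$, then in probability*
$$|Y|\Big/\binom n2\longrightarrow\rho\Big(2-\rho-\frac2\lambda\Big).\tag{6}$$
*The limit is positive exactly when $\lambda>1$. For $\gamma<0$, it remains an asymptotic lower bound on the density.*

*Proof:* Note that $e^\omega=q\log n$. For (a), apply Theorem 1(a). A vertex in a triangle either lies in one of the $O_P(1)$ baseline triangles, or is an endpoint of an edge of $Y\setminus B$, or is a baseline neighbor of such an endpoint. Any $o(n)$ vertices have $o_P(n)$ baseline neighbors.

For (b), Theorem 2 applies, and $\pi_e\to1$ uniformly when $k_e\ge2$. Hence $|\mathcal C\setminus Y|=o_P(n^2)$, and this also holds for $\gamma<0$. When $\gamma=0$, a non-baseline edge never joins two components. So $Y(t)$ and $B(t)$ have the same components, and $Y\subseteq B\cup\mathcal C$.

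Now let $b_e=b=\lambda/(n+\lambda)$. Whatever the order, $|B\cap\mathcal C|$ is the cycle rank of $B$, that is, $|B|-n$ plus the number of components. Divided by $n$, this converges in probability to $\lambda\rho(2-\rho)/2-\rho$ (Erdős and Rényi, 1960).

Membership in $\mathcal C$ is determined before $U_e$ is revealed. Hence $|B\cap\mathcal C|-b|\mathcal C|$ is the final value of a martingale with variance $O(n)$. Dividing by $b\binom n2$ gives (6). For $\lambda>1$, positivity follows from $\lambda=-\log(1-\rho)/\rho>2/(2-\rho)$. $\blacksquare$

For $\lambda\le1$ this model has no giant component. It therefore cannot be sparse, have a giant component, and close triads with probability bounded away from zero. For example, take $\lambda=3$ and any fixed $q>0$, however small. The baseline graph has mean degree three, yet asymptotically about $37\%$ of all dyads are edges.

### 4.4 Example: Edges, Two-Stars and Triangles

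**Corollary 2.** *Consider model (1) with $\alpha_e=\log\lambda$ and $\theta=\log(qn)$, under either order. For every $\gamma>0$ and all sufficiently small fixed $q>0$, we have $E|Y|=O(n)$.*

*Suppose also that $\lambda>1$ and $\delta>0$. Take $\gamma>0$ sufficiently small, and then $q>0$ sufficiently small. With probability at least $1-\delta$ for large $n$, the graph has a component with at least $(\rho-\delta)n$ vertices, and at least $cn$ vertices lie in triangles.*

*Proof:* Theorem 1(b), with $\varphi(d)=e^{-\gamma d}$, gives $E|Y\setminus B|\le Cqn+o(1)$. This proves the first assertion.

Let $D$ be the set of endpoints of edges in $Y\setminus B$. A baseline edge is accepted if its endpoints avoid $D$ and have baseline degree at most $M$, and $U_e\le e^{-2\gamma M}b_e$. Given $\delta'>0$, choose $M$ large, then $\gamma$ small, then $q$ small. With probability at least $1-\delta/2$, we have $|D|\le\delta'n$ and $|B\setminus Y|\le\delta'n$.

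The stability theorem of Bollobás et al. (2007) states that, for small enough $\delta'$, whp deleting any $\delta'n$ edges of $B$ leaves a component with at least $(\rho-\delta)n$ vertices. This gives the required component.

By a second moment calculation, whp $B$ contains $c_0n$ paths $uvw$ whose vertices have baseline degree at most two and whose two edges are visited before $uw$. Here $c_0>0$ depends only on $\lambda$. All but $O(\delta'n)$ of these paths avoid $D$ and belong to $Y$. For small $\delta'$, order $n$ dyads are thus visited with a common neighbor and both degrees at most two. Each is accepted with conditional probability at least $cq$, and a vertex is an endpoint of at most two accepted dyads of this type. The martingale law of large numbers finishes the proof. $\blacksquare$

The same proof applies if the two-star term is replaced by a sufficiently large degree bound $\Delta$, taking $\varphi(d)=1\{d<\Delta\}$.

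## 5 Inference for Degree Bounded Models via Method of Moments

We now use the entry order and impose a degree bound $\Delta$. Fix constants $R\ge1$ and $M$. A quantity is *local* at a set of vertices if it is determined by that set and by the adjacency lists of the vertices within distance $R$ of it. Dependence on covariates is allowed.

A dyad with an endpoint of degree $\Delta$ has $\pi_e=0$. Otherwise
$$\operatorname{logit}\pi_e=o_e+\beta\cdot c_e,$$
where $\beta$ lies in a compact convex set $\Theta\subset\mathbb R^p$. The offset $o_e$ and the change statistic $c_e$ are local at $e$, and $|c_e|\le M$. We require $o_e\le M-\log n$ when the endpoints are at distance greater than $R$, and call such dyads *far*. Model (1) with a degree bound has this form, with $R=2$ and $o_e=(k_e-1)\log n$.

Let $h=\sum_uh_u(Y)\in\mathbb R^p$, where $h_u$ is local at $u$ and bounded by $M$. Edge, two-star, triangle, degree and mixing counts are examples. Put
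$$\mu(\beta)=E_\beta h/n,\qquad\Sigma(\beta)=\operatorname{cov}_\beta(h)/n,\qquad D(\beta)=\nabla\mu(\beta).$$

**Theorem 3.** *Statements (a) and (b) hold uniformly in $\beta\in\Theta$.*

*(a) $P_\beta(|h-n\mu|>x\sqrt n)\le Ce^{-cx^2}$ for all $x>0$, and $\|D\|\le C$.*

*(b) The bounded Lipschitz distance between the law of $(h-n\mu)/\sqrt n$ and $N(0,\Sigma)$ tends to zero.*

*(c) Let the true value $\beta_0$ be interior to $\Theta$, and suppose that $D(\beta_0)^{-1}$ and $\Sigma(\beta_0)^{-1}$ stay bounded. Whp the equation $h=n\mu(\beta)$ has exactly one solution $\hat\beta$ within $n^{-1/4}$ of $\beta_0$, and*
$$\sqrt n\,\Sigma(\hat\beta)^{-1/2}D(\hat\beta)(\hat\beta-\beta_0)\Rightarrow N(0,I).$$

Part (a) excludes both macroscopic bimodality and jumps in the mean. Part (c) gives the covariance formula proposed by Fellows (2018).

*Proof:* We follow the spread of a perturbation, as in random sequential packing (Penrose and Yukich, 2002), and control second differences in the spirit of Chatterjee (2008).

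Let $X_t$ collect the variables of round $t$, and let $X_t'$ be an independent copy. A superscript $w$ means that $X_w$ is replaced by $X_w'$. Write $Y_t$ for the graph after round $t$.

*Footprints.* Choose $A$ so that $\pi_e\le A/n$ for all far dyads. Let $\Gamma_t$ be the set of $u<t$ with $\min(U_{ut},U'_{ut})\le A/n$. Let $K_t$ consist of $t$ and the vertices within distance $R'=(\Delta+1)R$ of $\Gamma_t$ in $Y_{t-1}$.

Each of the at most $\Delta$ new neighbors of $t$ lies in $\Gamma_t$, or within distance $R-1$ of an earlier one. These neighbors therefore lie in $K_t$, and are determined by $X_t$ and the adjacency lists of $K_t$. Bounded degree gives, for $x<t$ and each fixed $k$,
$$|K_t|\le C(1+|\Gamma_t|),\qquad E\big[(1+|\Gamma_t|)^k1\{x\in K_t\}\mid\text{past}\big]\le C/n.\tag{7}$$

Define the *cone* of $w$ by $J_w(w)=K_w$. For $t>w$, add $K_t\cup K_t^w$ if $K_t$ meets $J_w(t-1)$, and add nothing otherwise. By induction, $Y_t$ and $Y_t^w$ have the same adjacency lists outside $J_w(t)$. Put $J_w=J_w(n)$.

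By (7), $E|J_w(t)|^k$ grows by a factor of at most $1+C/n$ per round, so $E|J_w|^k\le C$. The same calculation applies to the set of vertices whose lists actually differ, which has at most $2\Delta+1$ elements after round $w$. The martingale increments of $h$,
$$\xi_w=E[h-h^w\mid X_1,\dots,X_w],$$
are therefore uniformly bounded. Azuma's inequality proves the tail bound in (a).

*Few cones contain any one vertex.* For $x\le t$, let $m_t(x)\ge1$ count the $w\le t$ with $x\in J_w(t)$. Put $\Psi_k(t)=\sum_xm_t(x)^k$ and $I(x)=m_t(x)-m_{t-1}(x)$, with $m_{t-1}(t)=0$.

Round $t$ changes at most $1+\sum_{x\in K_t}m_{t-1}(x)$ cones, each by at most $C(1+|\Gamma_t|)$ vertices. Thus (7) gives
$$E\Big[\sum_xI(x)^k\ \Big|\ \text{past}\Big]\le C\big(1+\Psi_k(t-1)/n\big).$$

Adding $x<t$ to a given cone has conditional probability at most $C/n$. If $x$ is farther than $2R'$ from that cone, two distinct elements of $\Gamma_t$ are needed, and the probability is at most $C|J_w(t-1)|/n^2$. Hence
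$$E[I(x)\mid\text{past}]\le\frac Cn\Big(\sum_{x':\,\operatorname{dist}(x,x')\le2R'}m_{t-1}(x')+\frac{\Psi_1(t-1)}n\Big).$$

Now use $(m+I)^k-m^k\le C(m^{k-1}I+I^k)$, Hölder's inequality and bounded degree. We obtain
$$E\Psi_k(t)\le(1+C/n)E\Psi_k(t-1)+C,$$
and so $E\Psi_k(n)\le Cn$.

*Second differences.* For $v\ne w$, let $Z_{vw}=|h-h^v-h^w+h^{vw}|$. Suppose that $J_v$ and $J_w$ are at distance greater than $2R$ in $Y$. Each round then changes at most one of the two cones. By induction, $Y_t^{vw}$ agrees with $Y_t^w$ outside $J_v(t)$, and with $Y_t^v$ outside $J_w(t)$.

The $R$-ball of any vertex $u$ in $Y$ misses one of the cones, say $J_v$. Its $R$-ball in $Y^w$ also misses $J_v$, since the portion of a path after its last visit to $J_w$ is a path in $Y$. Thus $h_u=h_u^v$ and $h_u^w=h_u^{vw}$, and so $Z_{vw}=0$.

It follows that
$$\sum_{v\ne w}Z_{vw}\le C\,|J_w|\,\max_xm_n(x)\,\max_vZ_{vw}.$$
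Each $Z_{vw}$ has bounded moments of all orders, because $|h-h^v|\le C|J_v|$ and $h^w-h^{vw}$ has the same law as $h-h^v$. Together with the bounds on $J_w$ and $\Psi_k$, this shows that the sum has $L^2$ norm $O(n^\epsilon)$ for every $\epsilon>0$.

*Stable sequences.* Call a uniformly bounded adapted sequence $(a_t)$ *stable* if
$$\Big\|\sum_t|a_t-a_t^w|\Big\|_2=O(n^\epsilon)$$
for every $\epsilon>0$, uniformly in $w$. Products of stable sequences are stable. By the Efron–Stein inequality, the sum of a stable sequence has variance $O(n^{1+\epsilon})$.

The sequence $(\xi_t)$ is stable. Indeed, for $v>w$ we have $|\xi_v-\xi_v^w|\le E[Z_{vw}\mid X_1,\dots,X_v,X_w']$. We then apply the standard inequality $\|\sum_vE[Z_v\mid\mathcal G_v]\|_2\le2\|\sum_vZ_v\|_2$, valid for nonnegative $Z_v$ and increasing $\sigma$-fields $\mathcal G_v$.

Thus $n^{-1}\sum_t\xi_t\xi_t^T-\Sigma\to0$ in $L^2$. The martingale central limit theorem, applied along subsequences on which $\Sigma$ converges, proves (b).

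*Derivatives.* The score and information of round $t$, for the joint likelihood of graph and order, are
$$s_t=\sum_ec_e(1\{e\in Y\}-\pi_e),\qquad i_t=\sum_ec_ec_e^T\pi_e(1-\pi_e),$$
where the sums run over the dyads of that round. Both are bounded, since only boundedly many of these dyads are accepted or are not far.

Both are also stable. At most $|J_w|$ rounds change the cone of $w$. In any other round, replacing $X_w$ affects only $C|J_w|$ far, rejected dyads, each by $O(1/n)$.

Put $S=\sum_ts_t$, $\mathcal I=\sum_ti_t$ and $\tilde h=h-n\mu$. Differentiating the likelihood gives
$$nD=E[\tilde hS^T],\qquad n\,\partial_j\Sigma=E[\tilde h\tilde h^TS_j],\qquad n\,\partial_j\partial_k\mu=E[\tilde h(S_jS_k-\mathcal I_{jk})].$$
The first identity and the Cauchy–Schwarz inequality complete (a).

For centered variables $F,F',F''$ with stable martingale increments $a_t,a_t',a_t''$, expanding the product shows that
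$$E[FF'F'']=\operatorname{cov}\Big(F,\sum_ta_t'a_t''\Big)+\operatorname{cov}\Big(F',\sum_ta_ta_t''\Big)+\operatorname{cov}\Big(F'',\sum_ta_ta_t'\Big)-2\sum_tE[a_ta_t'a_t''].$$
This is $O(n^{1+\epsilon})$, as is $\operatorname{cov}(h,\mathcal I_{jk})$. The derivatives of $D$ and $\Sigma$ are therefore $O(n^\epsilon)$. In particular, both matrices vary by $o(1)$ on the ball of radius $n^{-1/4}$ about $\beta_0$.

By (a), the map $\beta\mapsto\beta+D(\beta_0)^{-1}(h/n-\mu(\beta))$ is whp a contraction of that ball into itself. Its unique fixed point satisfies
$$\sqrt n\,D(\beta_0)(\hat\beta-\beta_0)=\big(h-n\mu(\beta_0)\big)/\sqrt n+o_P(1).$$
Part (c) now follows from (b). $\blacksquare$

## 6 Discussion

Visiting each dyad once does not protect a LOLOG from degeneracy. With undamped closure, one unusually dense group of $o(\log n)$ vertices is enough to make the giant component dense. The rarity of such groups suggests that simulations at moderate $n$ can look stable at parameter values where the large graph explodes.

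The sign of the two-star coefficient is decisive. When the baseline graph is supercritical, a non-negative value makes every fixed positive closure probability explosive, while any negative value allows a sparse phase. It is notable that the Add Health fit of Fellows (2018) has a negative two-star coefficient, and that the gene regulatory network fits of Stivala (2023) have negative two-path coefficients. Those networks are finite, and the latter are directed, so our theorems do not apply to them directly. They do suggest that these terms are what stabilizes the fitted models.

Several questions remain open. We locate the threshold for $\theta$ only to within an additive constant, and do not describe the graph inside that window. We do not know whether a large closure probability can overcome a fixed negative two-star coefficient. Finally, Theorem 3 requires a degree bound and a fixed entry order, although without covariates the law of a label-invariant statistic does not depend on that order. Its part (c) assumes local identifiability, which must be checked for the chosen statistics.
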